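\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{eucal}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\Grpd}{\mathcal{S}}
\newcommand{\grpd}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\name}[1]{\ulcorner #1\urcorner}
\newcommand{\norm}[1]{\left|#1\right|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\kat}[1]{\text{\textbf{\textsl{#1}}}}
\newcommand{\indlin}{\underrightarrow{\kat{lin}}}
\newcommand{\prolin}{\underleftarrow{\kat{lin}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{numbered}[lemma]{$\!\!$}
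\newenvironment{topic}[1]
  {\begin{numbered}{\normalfont\bfseries #1}\normalfont}{\end{numbered}}

\title[Cartesian closure by dimension shifting]
  {Cartesian closure of finite $\infty$-groupoids by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof that finite $\infty$-groupoids form a locally
  cartesian closed $\infty$-category, a result of G\'alvez-Carrillo, Kock and
  Tonks.  The proof is one induction on the truncation level.  It rests on
  the long exact sequence of a fibration, and uses no cell structures or
  simplicial resolutions.  Their theorem is stated for slices over any locally
  finite base; in that generality it needs a correction, and we prove the
  sharp statement.  We end with a brief derivation of the duality of homotopy
  linear algebra and of its compatibility with cardinality.
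\end{abstract}

\subjclass[2020]{18N60, 18D15, 55P99}

\maketitle

{\small\tableofcontents}

\setcounter{section}{-1}

\section{Introduction}

\begin{topic}{Finite coefficients (Baez--Dolan, G\'alvez-Carrillo--Kock--Tonks).}
  Call an $\infty$-groupoid \emph{finite} (elsewhere, $\pi$-finite) if it has
  finitely many components, each having finitely many nontrivial homotopy
  groups, all of finite order.  Call it \emph{locally finite} if each of its
  components is finite.  A finite $\infty$-groupoid has a rational
  cardinality~\cite{BD}, and the $\infty$-category $\grpd$ of finite
  $\infty$-groupoids supplies the scalars for the homotopy linear algebra
  of~\cite{GKT}.  There, a locally finite $S$ determines a `vector space'
  $\grpd_{/S}$, consisting of the maps $X\to S$ with $X$ finite, and a `dual
  space' $\grpd^S$, consisting of the functors $S\to\grpd$.

  Our subject is the theorem of that paper, \cite[Theorem~3.18]{GKT}, which
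  asserts that $\grpd_{/S}$ is cartesian closed, together with its corollary
  that $\grpd$ is locally cartesian closed.  The substance of both is that
  $\Map(X,Y)$ is finite whenever $X$ and $Y$ are.
\end{topic}

\begin{topic}{The sharp statement.}
  As printed, the theorem is false when $S$ has infinitely many components.
  If $S$ is the set of natural numbers, for instance, then $\grpd_{/S}$ has
  no terminal object and no exponentials.  The argument in~\cite{GKT} shows
  that the internal mapping object has finite \emph{fibres}, but infinitely
  many of these may be nonempty.  Theorem~\ref{thm:main} below proves the
  finiteness of the fibres for every $S$, proves the printed statement for
  every finite $S$, and disproves it for every other $S$.  The corollary
  stands as it is.
\end{topic}

\begin{topic}{From cells to paths.}
  The usual proof that $\Map(X,Y)$ is finite has three stages.  One finds a
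  model of $X$ with finitely many cells or simplices in each dimension; one
  shows that a skeleton of this model has the same maps to $Y$; and one writes
  the space of those maps as a finite limit.  The first stage is a theorem in
  its own right.

  Here no model of $X$ is needed.  Suppose $X$ is connected, and consider the
  sections of a family over $X$ that take a prescribed value at one point.
  These are the unconstrained sections of a second family, whose truncation
  level is lower by one.  The members of the second family are themselves
  built from spaces of sections, over the path spaces of $X$, and again of
  lower level.  Two uses of the inductive hypothesis therefore finish the
  proof.
\end{topic}

\medskip

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:closed} contains
the whole proof of the theorem.  Section~\ref{sec:duality} is a complement on
the other principal results of~\cite{GKT}, duality and the cardinality
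functor.  It confirms that they are unaffected by the correction.  That
section shortens the original arguments by starting from the pairing, but its
ideas are those of~\cite{GKT} and~\cite{BHW}.

\begin{topic}{Related work.}
  The proof in~\cite[Proposition~3.17]{GKT} follows the three stages above,
  taking the existence of the cell structure as known.  Anel~\cite{Anel}
  proves local cartesian closure using descent and resolutions by Kan
  complexes that are finite in each degree.  Such complexes can also be
  obtained from the theory of minimal Kan complexes; see
  Barnea--Harpaz--Horel~\cite[\S7.2]{BHH} and
  Blom--Moerdijk~\cite[Proposition~2.14]{BM}.

  The device used here has precedents in other settings.  It is a nonabelian
  form of dimension shifting by coinduced modules in group
  cohomology~\cite[Chapter~III]{Brown}.  That pointed sections over a
  connected base have lower truncation level is a case
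  of~\cite[Lemma~8.6.1]{HoTT}.  The closest source is
  W\"arn~\cite[\S3]{Warn}, who rewrites the space of deloopings of a map as a
  space of unconstrained sections by quantifying over paths to the base point,
  and then bounds its truncation level.  Our auxiliary family is a simpler
  relative of his, and the manipulations are modelled on his.  Induction on
  the truncation level also appears in Maruyama's construction of dependent
  products by groupoid quotients~\cite[Theorem~51]{Maruyama}.  What we add is
  the observation that finiteness of the auxiliary family is an instance of
  the inductive hypothesis, so that the device proves finiteness unaided.
\end{topic}

\section{Preliminaries on families of $\infty$-groupoids}
\label{sec:prelim}

We write $\Grpd$ for the $\infty$-category of $\infty$-groupoids, which is
locally cartesian closed~\cite{HTT}.  All fibres are homotopy fibres.  The
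space of paths from $x$ to $y$ in $X$ is denoted $X(x,y)$, and
$\name{x}:1\to X$ is the \emph{name} of the point $x$.

\begin{topic}{Sums and products.}
  A \emph{family} over $X$ is a functor $E:X\to\Grpd$, $x\mapsto E_x$.  A path
  $p\in X(a,x)$ carries $e\in E_a$ to a point $p\cdot e\in E_x$.  Under the
  equivalence $\Grpd^X\simeq\Grpd_{/X}$, the family corresponds to a map with
  fibres $E_x$.  The total space of this map is the colimit of $E$, written
  $\sum_{x\in X}E_x$.  Its space of sections is the limit of $E$, written
  $\prod_{x\in X}E_x$.  For a constant family, $\prod_{x\in X}Y=\Map(X,Y)$.
\end{topic}

\begin{topic}{Two rules.}
  Limits commute with taking fibres.  For a family $C$ over $\sum_xE_x$, this
  gives the distributive law
  \begin{equation}\label{eq:dist}
    \prod_{x\in X}\ \sum_{y\in E_x}C_{x,y}
    \;\simeq\;
    \sum_{s\in\prod_xE_x}\ \prod_{x\in X}C_{x,s(x)} .
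  \end{equation}
  The space $\sum_{x\in X}X(a,x)$ of paths starting at $a$ is contractible.
  For a family $C$ over it, evaluation at the constant path is therefore an
  equivalence
  \begin{equation}\label{eq:yoneda}
    \prod_{x\in X}\ \prod_{p\in X(a,x)}C_{x,p}\;\simeq\;C_{a,\id_a}.
  \end{equation}
\end{topic}

\section{Finiteness of sections and cartesian closure}
\label{sec:closed}

\begin{topic}{Levels of finiteness.}
  For $n\geq0$, say that $X$ is \emph{$n$-finite} if it is finite and its
  homotopy groups vanish in degrees above $n$.  Let \emph{$(-1)$-finite} mean
  empty or contractible, and let \emph{$(-2)$-finite} mean contractible.
  These classes increase with $n$, their union is $\grpd$, and each is closed
  under finite products.  For $n\geq-1$, the path spaces of an $n$-finite
  $\infty$-groupoid are $(n-1)$-finite, since each is empty or equivalent to
  a loop space.
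\end{topic}

\begin{lemma}\label{lem:fibres}
  Let $E\to B$ be a map with $B$ $n$-finite.  Then $E$ is $n$-finite if and
  only if every fibre $E_b$ is $n$-finite.
\end{lemma}

\begin{proof}
  For $n<0$ the base is empty or contractible and the claim is clear.  Let
  $n\geq0$.  The exact sequences
  \[
    \pi_{i+1}(B,b)\to\pi_i(E_b,e)\to\pi_i(E,e)\to\pi_i(B,b)
    \qquad(i\geq1)
  \]
  show that the homotopy groups of $E$ are finite and vanish above degree $n$
  exactly when those of all the fibres do.  The components of $E$ over the
  component of $b$ correspond to the orbits of the finite group $\pi_1(B,b)$
  on $\pi_0E_b$.  As $\pi_0B$ is finite, $\pi_0E$ is thus finite exactly when
  all the $\pi_0E_b$ are.
\end{proof}

\begin{prop}\label{prop:sections}
  If $X$ is finite and $E$ is a family of $n$-finite $\infty$-groupoids over
  $X$, then $\prod_{x\in X}E_x$ is $n$-finite.  In particular, $\Map(X,Y)$ is
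  finite whenever $X$ and $Y$ are.
\end{prop}

\begin{proof}
  We use induction on $n$, for all finite $X$ at once.  A limit of
  contractible spaces is contractible, which settles $n=-2$.  Let $n\geq-1$.
  The space of sections is a finite product over the components of $X$, so we
  may assume that $X$ is connected, with a point $a$.  By
  Lemma~\ref{lem:fibres} it is enough to show that the fibres of the
  evaluation map $\ev_a:\prod_xE_x\to E_a$ are $(n-1)$-finite.

  Fix $e\in E_a$, and define a family $R$ over $X$ by
  \[
    R_x\;:=\;\sum_{y\in E_x}\ \prod_{p\in X(a,x)}E_x(p\cdot e,\,y).
  \]
  By \eqref{eq:dist} and \eqref{eq:yoneda},
  \[
    \prod_{x\in X}R_x
    \;\simeq\;
    \sum_{s\in\prod_xE_x}\ \prod_{x\in X}\ \prod_{p\in X(a,x)}
      E_x(p\cdot e,\,s(x))
    \;\simeq\;
    \sum_{s\in\prod_xE_x}E_a(e,\,s(a)),
  \]
  and this is the fibre of $\ev_a$ over $e$.  By the inductive hypothesis, it
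  remains to see that each $R_x$ is $(n-1)$-finite.

  Fix $x$ and choose a path $q\in X(a,x)$.  For each $y\in E_x$ consider
  \[
    \ev_q:\prod_{p\in X(a,x)}E_x(p\cdot e,\,y)\longrightarrow
    E_x(q\cdot e,\,y).
  \]
  The target is $(n-1)$-finite, like every path space of $E_x$.  So is the
  source, by the inductive hypothesis applied over the finite base $X(a,x)$.
  By Lemma~\ref{lem:fibres}, the fibres of these maps are $(n-1)$-finite.
  Summing over $y$ gives a map
  \[
    R_x\longrightarrow\sum_{y\in E_x}E_x(q\cdot e,\,y)\;\simeq\;1
  \]
  with the same fibres.  Hence $R_x$ is $(n-1)$-finite.
\end{proof}

\begin{topic}{Example.}
  Let $G$ and $H$ be finite groups, let $X=BG$, and let $E$ be constant with
  value $BH$.  Then $R_a$ is the finite set of functions $\varphi:G\to H$ with
  $\varphi(1)=1$.  The group $G$ acts on it by
  $\varphi^g(u)=\varphi(g)^{-1}\varphi(gu)$.  The sections of $R$ are the
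  fixed points, which are the homomorphisms.  In this case the proof says
  that there are finitely many homomorphisms because there are finitely many
  functions.
\end{topic}

\begin{topic}{Finite support.}\label{support}
  Let $S$ be locally finite.  We regard $\grpd^S$ as the full subcategory of
  $\Grpd_{/S}$ on the maps with finite fibres.  The \emph{support} of
  $A\to S$ is the union of the components of $S$ that meet its image.  Then
  $A$ is finite if and only if its support and all its fibres are finite.
  Indeed, either condition makes the support finite, and
  Lemma~\ref{lem:fibres} applies over it for large $n$.  Thus
  $\grpd_{/S}\subset\grpd^S\subset\Grpd_{/S}$ are full inclusions, and both
  subcategories are closed under the binary product $\times_S$.
\end{topic}

\begin{theorem}\label{thm:main}
  Let $S$ be a locally finite $\infty$-groupoid.
  \begin{enumerate}
    \item The $\infty$-category $\grpd^S$ is cartesian closed, with the
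    exponentials of $\Grpd_{/S}$.  In particular, it contains the exponential
    of any two objects of $\grpd_{/S}$.
    \item If $\pi_0S$ is finite, then $\grpd_{/S}$ is cartesian closed.
    \item If $\pi_0S$ is infinite, then $\grpd_{/S}$ has no terminal object,
    and no two of its objects have an exponential in $\grpd_{/S}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Suppose $H$ is an exponential of $B$ by $A$, either in $\Grpd_{/S}$ or in
  $\grpd_{/S}$.  Both contain the names, so in either case
  \begin{equation}\label{eq:exp}
    H_s\;\simeq\;\Map_{/S}(\name{s},H)
    \;\simeq\;\Map_{/S}(\name{s}\times_SA,\,B)
    \;\simeq\;\Map(A_s,B_s).
  \end{equation}

  (1) The subcategory $\grpd^S$ contains the terminal object of $\Grpd_{/S}$
  and is closed under binary products.  By \eqref{eq:exp} and
  Proposition~\ref{prop:sections} it is closed under exponentials.

  (2) In this case $\grpd_{/S}=\grpd^S$, by~\ref{support}.

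  (3) If $A$ is finite, then $A_s$ is empty over infinitely many components of
  $S$.  There \eqref{eq:exp} gives $H_s\simeq1$, so $H$ cannot be finite.
  Likewise a terminal object would have all its fibres contractible, and
  could not be finite.
\end{proof}

\begin{cor}
  Finite $\infty$-groupoids form a locally cartesian closed
  $\infty$-category.  For any $S$, every slice of $\grpd_{/S}$ is cartesian
  closed.
\end{cor}

\begin{proof}
  The point is terminal in $\grpd$.  Each slice of $\grpd$ or of $\grpd_{/S}$
  has the form $\grpd_{/A}$ with $A$ finite, so part (2) applies.
\end{proof}

\section{Duality and cardinality}
\label{sec:duality}

From now on $S$ and $T$ are locally finite.  Of the previous section we use
only Lemma~\ref{lem:fibres} and~\ref{support}.

\begin{topic}{Matrices and the pairing.}\label{matrices}
  A functor is \emph{linear} if it preserves colimits.  For cocomplete $\CC$,
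  restriction to the names is an equivalence from the $\infty$-category
  $\Fun^{\mathrm L}(\Grpd_{/S},\CC)$ of linear functors to $\Fun(S,\CC)$, with
  inverse given by left Kan extension~\cite[5.1.5.5, 5.1.5.6]{HTT}.  A linear
  functor $L:\Grpd_{/S}\to\Grpd_{/T}$ thus amounts to its \emph{matrix}
  $M_{s,t}=(L\name{s})_t$, that is, to a span $S\leftarrow M\to T$.

  For $X\in\Grpd_{/S}$ and $f\in\Grpd^S$ put
  \[
    \pair{X}{f}\;:=\;\sum_{s\in S}X_s\times f(s).
  \]
  This is linear in each variable, and $\pair{\name{s}}{f}\simeq f(s)$.  So
  $f\mapsto\pair{-}{f}$ identifies $\Grpd^S$ with
  $\Fun^{\mathrm L}(\Grpd_{/S},\Grpd)$.  The functor
  $\Fun^{\mathrm L}(-,\Grpd)$ then takes $L$ to a linear functor
  $L^\vee:\Grpd^T\to\Grpd^S$ satisfying
  \begin{equation}\label{eq:adj}
    \pair{X}{L^\vee f}\;\simeq\;\pair{LX}{f}.
  \end{equation}
  Taking $X=\name{s}$ and $f=T(t,-)$ shows, naturally in $L$, that the matrix
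  of $L^\vee$ is the transpose of $M$.  Hence $L\mapsto L^\vee$ is an
  equivalence
  $\Fun^{\mathrm L}(\Grpd_{/S},\Grpd_{/T})\simeq
   \Fun^{\mathrm L}(\Grpd^T,\Grpd^S)$.
\end{topic}

\begin{topic}{Finite type and continuity.}
  Following~\cite{GKT}, a linear functor $L$ is of \emph{finite type} if it
  takes $\grpd_{/S}$ into $\grpd_{/T}$.  A linear functor
  $K:\Grpd^T\to\Grpd^S$ is \emph{continuous} if for each finite full
  subgroupoid $j:\alpha\subset S$ there are a finite full subgroupoid
  $i:\beta\subset T$ and a functor $K_0:\Grpd^\beta\to\Grpd^\alpha$ of finite
  type with $j^*K\simeq K_0\,i^*$.  Such a $K$ takes $\grpd^T$ into $\grpd^S$.

  The $\grpd_{/S}$ with the restrictions of the functors of finite type form
  the $\infty$-category $\indlin$.  The $\grpd^S$ with the restrictions of the
  continuous functors form $\prolin$.  In both cases the restricted functor is
  still the left Kan extension of its values on names.  Restriction is
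  therefore fully faithful, and we suppress it from the notation.
\end{topic}

\begin{lemma}\label{lem:columns}
  For linear $L:\Grpd_{/S}\to\Grpd_{/T}$, these conditions are equivalent:
  \textup{(a)} $L$ is of finite type; \textup{(b)} every column $L\name{s}$ is
  finite; \textup{(c)} $L^\vee$ is continuous.
\end{lemma}

\begin{proof}
  Clearly (a) implies (b).  An object $x:X\to S$ is the colimit of the names
  $\name{x(u)}$ for $u\in X$.  So the total space of $LX$ maps to $X$ with
  columns as fibres, and (b) implies (a) by Lemma~\ref{lem:fibres}.

  In terms of matrices, $j^*L^\vee\simeq K_0\,i^*$ says that the restriction
  of $M$ to $\alpha\times T$ is given by the matrix of $K_0$ over
  $\alpha\times\beta$ and is empty elsewhere.  By the equivalence just proved,
  $K_0$ is of finite type exactly when its entries are finite.  Thus (c) says
  that all entries of $M$ are finite, and that the columns indexed by any
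  finite $\alpha$ are supported in some finite $\beta$.  By~\ref{support},
  this is (b).
\end{proof}

\begin{prop}
  Dualisation is an equivalence $\indlin\op\simeq\prolin$.  The pairing
  restricts to $\grpd_{/S}\times\grpd^S\to\grpd$ and is perfect: it identifies
  $\grpd^S$ with the $\infty$-category of functors $\grpd_{/S}\to\grpd$ of
  finite type, and $\grpd_{/S}$ with that of continuous functors
  $\grpd^S\to\grpd$.
\end{prop}

\begin{proof}
  The first claim is~\ref{matrices} combined with Lemma~\ref{lem:columns}.
  For the rest, apply the lemma to $\pair{-}{f}$, whose columns are the
  $f(s)$, and to the linear functor $\Grpd\to\Grpd_{/S}$ with the single
  column $X$, whose dual is $\pair{X}{-}$.
\end{proof}

\begin{topic}{Cardinality.}
  For finite $X$ let
  $\norm{X}=\sum_{x\in\pi_0X}\prod_{i\geq1}\norm{\pi_i(X,x)}^{(-1)^i}$, so
  that $\norm{X\times Y}=\norm{X}\norm{Y}$.  Write $S_{[s]}$ for the component
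  of $s$.  For $X\in\grpd_{/S}$ we have
  \begin{equation}\label{eq:fubini}
    \norm{X}=\sum_{s\in\pi_0S}\norm{X_s}\norm{S_{[s]}}.
  \end{equation}
  Indeed, let $u\in X_s$, and let $O$ be the orbit of its component under
  $\pi_1(S,s)$.  The image of $\pi_1(X,u)$ in $\pi_1(S,s)$ has index
  $\norm{O}$.  The alternating product of orders in the long exact sequence
  then gives $\norm{X_{[u]}}=\norm{O}\norm{(X_s)_{[u]}}\norm{S_{[s]}}$.  The
  components in $O$ are all equivalent, so summing over the orbits
  proves~\eqref{eq:fubini}.

  Let $\Q_{\pi_0S}$ be the vector space with basis $(\delta_s)_{s\in\pi_0S}$.
  It is paired with the profinite-dimensional function space $\Q^{\pi_0S}$ by
  evaluation.  For $X\in\grpd_{/S}$, $f\in\grpd^S$ and $L$ of finite type,
  define
  \[
    [X]:=\sum_{s\in\pi_0S}\norm{X_s}\norm{S_{[s]}}\delta_s,\qquad
    [f](s):=\norm{f(s)},\qquad
    \|L\|\,\delta_s:=[L\name{s}].
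  \]
  Thus $\|L\|:\Q_{\pi_0S}\to\Q_{\pi_0T}$ has the entries
  $\norm{M_{s,t}}\norm{T_{[t]}}$ prescribed in~\cite[\S8]{GKT}.  Let
  $\|L^\vee\|:\Q^{\pi_0T}\to\Q^{\pi_0S}$ be its linear dual.
\end{topic}

\begin{prop}
  Cardinality respects the pairing and the action of linear functors:
  \[
    \norm{\pair{X}{f}}=\pair{[X]}{[f]},\qquad
    [L^\vee g]=\|L^\vee\|\,[g],\qquad
    [LX]=\|L\|\,[X],
  \]
  where $g\in\grpd^T$.  The assignments $\|\ \|$ are functors on $\indlin$ and
  on $\prolin$.
\end{prop}

\begin{proof}
  The first identity is \eqref{eq:fubini} for the map $\pair{X}{f}\to S$.
  Taking cardinality in \eqref{eq:adj} now gives
  \[
    \pair{[X]}{[L^\vee g]}=\pair{[LX]}{[g]}.
  \]
  By \eqref{eq:fubini} we have $[\name{s}]=\delta_s$, so the case $X=\name{s}$
  is the second identity.  Substituting it back gives
  $\pair{\|L\|[X]}{[g]}=\pair{[LX]}{[g]}$.  This proves the third identity,
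  because the indicator function of any component of $T$ has the form $[g]$.

  Finally $\|{\id}\|\,\delta_s=\delta_s$, and
  $\|L'L\|\,\delta_s=[L'L\name{s}]=\|L'\|\,\|L\|\,\delta_s$.  Equivalent
  functors have equal cardinality and vector spaces form a $1$-category, so
  this is functoriality on $\indlin$.  Functoriality on $\prolin$ follows by
  passing to duals.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anel}
M.~Anel, \emph{The category of $\pi$-finite spaces}, arXiv:2107.02082.

\bibitem{BD}
J.~C. Baez and J.~Dolan, \emph{From finite sets to Feynman diagrams}, in
Mathematics Unlimited---2001 and Beyond, Springer, 2001, 29--50.

\bibitem{BHW}
J.~C. Baez, A.~E. Hoffnung and C.~D. Walker, \emph{Higher dimensional algebra
VII: groupoidification}, Theory Appl. Categ. \textbf{24} (2010).
arXiv:0908.4305.

\bibitem{BHH}
I.~Barnea, Y.~Harpaz and G.~Horel, \emph{Pro-categories in homotopy theory},
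Algebr. Geom. Topol. \textbf{17} (2017). arXiv:1507.01564.

\bibitem{BM}
T.~Blom and I.~Moerdijk, \emph{Profinite $\infty$-operads}, arXiv:2107.10092.

\bibitem{Brown}
K.~S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87,
Springer, 1982.

\bibitem{GKT}
I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks, \emph{Homotopy linear algebra},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{148} (2018). arXiv:1602.05082.

\bibitem{HTT}
J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170,
Princeton University Press, 2009.

\bibitem{Maruyama}
Y.~Maruyama, \emph{Higher tripos theory}, arXiv:2610.27163.

\bibitem{HoTT}
The Univalent Foundations Program, \emph{Homotopy Type Theory: Univalent
Foundations of Mathematics}, Institute for Advanced Study, 2013.

\bibitem{Warn}
D.~W\"arn, \emph{Eilenberg--MacLane spaces and stabilisation in homotopy type
theory}, J. Homotopy Relat. Struct. \textbf{18} (2023). arXiv:2301.03685.

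\end{thebibliography}

\end{document}
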